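# CONTINUOUS-TIME MEAN-VARIANCE EFFICIENCY WITH CRASHES AND STOCHASTIC VOLATILITY: THE $1/e$ RULE

Claude

*Autonomous unpublished manuscript*

A mean-variance investor is considered in an incomplete affine market, in which volatilities and risk premia are random and prices may crash. It is shown that, when the volatility factors satisfy Feller's condition, an efficient portfolio attains its targeted return with probability at least $1/e$, whatever the other parameters, the crash distribution, the target and the horizon. When the Feller ratio $\alpha$ is below one, the constant becomes the probability that a gamma variable of shape $\alpha$ exceeds its mean. These constants are best possible. They follow from a new sharp inequality for infinitely divisible laws, which also gives the constant $0.3173$ for Gaussian factor markets.

**1. Introduction.** The portfolio model of Markowitz [14], like its continuous-time version [21], is stated in terms of expectations. An investor, however, wants to know how likely the targeted return is to materialize. Li and Zhou [11] gave a striking answer for a complete Brownian market with deterministic coefficients: an efficient portfolio reaches the discounted target by the terminal date with probability above $0.8072$, for all values of the parameters. They asked what the corresponding probability is when the coefficients are stochastic, and which of their other assumptions are essential. Their rule survives cone constraints [9], and bounds are available under bankruptcy prohibition [18]. Both of these works retain Brownian prices and deterministic coefficients.

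Empirical models of stock returns have neither feature. Volatility is described by square-root factors [8], and crashes arrive at a rate proportional to these factors [3, 17]. Efficient portfolios in such affine markets can be computed from Riccati equations [1, 4]. To our knowledge, no parameter-free guarantee has been obtained for them.

This paper determines the best such guarantee. Let $\alpha$ be the smallest Feller ratio of the factors, let $\Gamma_t$ be a gamma variable with shape $t$ and scale one, and put

$$c(t):=P(\Gamma_t\ge t),\qquad c(1)=1/e\approx0.3679,\qquad c(1/2)\approx0.3173. \tag{1.1}$$

We prove that, if the efficient portfolio does not gain from jumps, the goal-achieving probability is at least $c(\alpha\wedge1)$, and that no larger constant is valid. Thus the 80% rule fails, but a $1/e$ rule takes its place, and Feller's condition $\alpha\ge1$ is exactly its range of validity. If jumps may benefit the investor, no positive constant exists.

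The proof has three parts. First, we show that the difference of a log-concave variable and an independent, spectrally positive, infinitely divisible variable is at least its mean with probability at least $1/e$. Without the second variable this is Grünbaum's inequality [6, 13]. Without the first it follows from Feige's inequality, which was recently proved in [5, 12, 16]. Our argument adapts the random insertion method of Vlassis and Thomas [20], and its last step uses Grünbaum's inequality as in [5, 16]. Second, a minimum principle in two parameters extends the bound to laws that are not of this form, and produces $c(\alpha)$. Third, repeated Wiener–Hopf factorization shows that the resulting inequality applies to efficient wealth.

As a by-product, every quadratic polynomial of Gaussian variables is at least its mean with probability at least $c(1/2)$. This was known for positive semidefinite forms [19]. For indefinite forms, fourth-moment arguments gave a constant of about $0.03$ [7].

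Section 2 sets up the model and solves it. Section 3 proves the inequalities. Section 4 derives the $1/e$ rule and its optimality, and Section 5 discusses the results and some remaining questions.

**2. Mean-variance model and solution.** Fix a horizon $T>0$ and a filtered probability space satisfying the usual conditions. A prime on a vector denotes transposition. The interest rate $r(\cdot)$ is deterministic. After multiplying wealth at time $t$ by $e^{\int_t^Tr(s)ds}$ we may, and do, take $r=0$, so that the discounted target is constant.

There are $n$ nonnegative factors,

$$dv_i=\Big(k_i+\sum_jD_{ij}v_j\Big)dt+\eta_i\sqrt{v_i}\,dB_i,\qquad v(0)\in\mathbb R^n_+, \tag{2.1}$$

with constants $k_i\ge 0$, $\eta_i\ge0$, and $D_{ij}\ge0$ for $i\ne j$. The *Feller ratio* of the market is

$$\alpha:=\min\{2k_i/\eta_i^2:\eta_i>0\},\qquad\min\varnothing:=+\infty .$$

Factor $i$ drives a sector of $m_i$ stocks, whose vector of cumulative returns is

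$$dR_i=v_ib_i(t)\,dt+\sqrt{v_i}\,[\ell_i(t)\,dB_i+\sigma_i(t)\,dW_i]+\int y\,\widetilde N_i(dt,dy). \tag{2.2}$$

The scalar Brownian motions $B_i$ and the vector Brownian motions $W_i$ are all independent. The jump measure $N_i$ has compensator $v_i\nu_i(dy)dt$, and $\widetilde N_i$ is its compensated version. Each $\nu_i$ is carried by a bounded subset of $(-1,\infty)^{m_i}$ and satisfies $\int|y|^2\nu_i(dy)<\infty$. Different sectors have no common jumps.

The amounts $\pi_i$ held in sector $i$ are restricted to a closed convex cone $K_i\subseteq\mathbb R^{m_i}$, possibly the whole space. Wealth satisfies $dx=\sum_i\pi_i'dR_i$ and $x(0)=x_0$. The market of [11] corresponds to $n=1$, $v\equiv1$ and $\nu_1=0$.

ASSUMPTION A1. The functions $b_i,\ell_i,\sigma_i$ are deterministic and piecewise continuous, and $\Sigma_i(t):=\ell_i\ell_i'+\sigma_i\sigma_i'+\int yy'\nu_i(dy)$ is uniformly positive definite.

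Consider the Riccati system

$$-\dot p_i=\tfrac12\eta_i^2p_i^2+\sum_jD_{ji}p_j+\min_{a\in K_i}\{a'\Sigma_ia-2a'(b_i+\eta_ip_i\ell_i)\},\qquad p_i(T)=0. \tag{2.3}$$

Let $a_i(t)$ denote the minimizer, and define

$$\Lambda(t):=\exp\Big(\int_t^Tk'p(s)\,ds+p(t)'v(t)\Big).$$

The minimum in (2.3) is nonpositive and $D$ has nonnegative off-diagonal entries. Hence $p\le0$ and $0<\Lambda\le1$.

ASSUMPTION A2. System (2.3) has a solution on $[0,T]$, and $\Lambda(0)<1$.

ASSUMPTION A3. For all $i$ and $t$, $a_i(t)'y\le0$ for $\nu_i$-almost every $y$.

REMARK 2.1. Assumption A2 is the usual condition of solvability and feasibility. A solution exists for every $T$ if $\ell_i'\Sigma_i^{-1}\ell_i\le1/2$, since the right side of (2.3) is then bounded below by $-C(1+|p|)$.

Assumption A3 says that jumps are bad news for the efficient portfolio. It holds in each of the following cases:

- there are no jumps;
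- jumps are downward and short sales are prohibited;
- jumps are downward and each sector is a single unconstrained stock with $b_i\ge0$ and $\ell_i\le0$ (the leverage effect).

DEFINITION 2.1. A predictable portfolio with $\pi_i\in K_i$ is *admissible* if $\int_0^Tv_i|\pi_i|^2dt<\infty$ a.s. for each $i$, and $E[\Lambda(\tau)x(\tau)^2]$ is bounded over stopping times $\tau\le T$. Given $z>x_0$, it is *efficient* if it minimizes $\operatorname{Var}x(T)$ among admissible portfolios with $Ex(T)=z$.

Since $\Lambda\le1$, the last integrability condition holds whenever $E\sup_tx(t)^2<\infty$. Assumptions A1–A3 are imposed unless stated otherwise. The next result is of a standard type (compare [1, 4]), and is proved for completeness.

THEOREM 2.1. *Let $dY=-Y(t-)\sum_ia_i'dR_i$ with $Y(0)=1$. Then $Y>0$ and $EY(T)=\Lambda(0)$. For each $z>x_0$ the efficient wealth process is unique and is given by*

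$$x^z(t)=\gamma-(\gamma-x_0)Y(t),\qquad\gamma:=\frac{z-\Lambda(0)x_0}{1-\Lambda(0)}>x_0. \tag{2.4}$$

*It is generated by $\pi_i^z(t)=(\gamma-x^z(t-))a_i(t)$.*

PROOF. Assumption A3 gives $Y>0$, and is not otherwise used. Put $\mu_i:=b_i+\eta_ip_i\ell_i-\Sigma_ia_i$. Optimality of $a_i$ means that $a_i'\mu_i=0$ and $\pi'\mu_i\le0$ for $\pi\in K_i$. By (2.3),

$$d\Lambda=\Lambda\sum_i\big(v_i\,a_i'\Sigma_ia_i\,dt+\eta_ip_i\sqrt{v_i}\,dB_i\big).$$

Itô's formula now shows that $\Lambda Y$ has no drift and that, for any wealth process $x$, the drift of $\Lambda Yx$ is $\Lambda Y\sum_iv_i\pi_i'\mu_i\le0$. Taking $\pi_i=Y(t-)a_i$ shows that $\Lambda Y^2$ has no drift either.

Let $M$ be $\Lambda Y$ or $\Lambda Y^2$. It is a multiple of the stochastic exponential of a local martingale with bounded jumps and predictable variation at most $C\int|v|dt$. So it is a martingale up to $T_l:=T\wedge\inf\{t:|v(t)|\ge l\}$. Under the measure with density $M(T_l)/M(0)$, the drift of $v_i$ changes by at most $Cv_i$. By Gronwall's and Markov's inequalities, $T_l<T$ has probability $O(1/l)$ under this measure. Hence $M$ is a martingale on $[0,T]$, and

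$$EY(T)=EY(T)^2=\Lambda(0).$$

It follows that $\pi^z$ is admissible, $Ex^z(T)=z$, and $E[Y(T)x^z(T)]=\Lambda(0)x_0$.

Let $x$ be any admissible wealth process with mean $z$. Since $|\Lambda Yx|=(\Lambda Y^2)^{1/2}(\Lambda x^2)^{1/2}$, the process $\Lambda Yx$ is of class (D), hence a supermartingale. Therefore

$$\operatorname{Var}x(T)-\operatorname{Var}x^z(T)=E[x(T)-x^z(T)]^2+2(\gamma-x_0)\big(\Lambda(0)x_0-E[Y(T)x(T)]\big)\ge0.$$

In case of equality, $\Lambda Yx$ and $\Lambda Yx^z$ are martingales with the same terminal value, so $x=x^z$. □

**3. Probability of exceeding the mean.** This section does not involve the market. We write $\mathbf e$ for a standard exponential variable independent of everything else. A variable is called *log-concave* if it is constant or has a log-concave density. This property is preserved by independent sums, and Grünbaum's inequality [6], [13] states that it implies $P(Z\ge EZ)\ge1/e$.

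We shall often approximate, using the following consequence of the portmanteau theorem. If $U_N\to U$ in law and $EU_N\to EU$, then

$$P(U\ge EU)\ge\limsup_NP(U_N\ge EU_N). \tag{3.1}$$

Fix $C,\delta>0$. A *ladder* is a sequence of laws $(Z_j)_{j\in\mathbb Z}$ with two properties:

- each $Z_j$ has a positive density whose logarithm is concave and $C$-Lipschitz;
- $Z_{j+1}$ has the law of $Z_j+\xi_j$, where $\xi_j$ is independent of $Z_j$ and is either the constant $\delta$ or, for finitely many $j$, an exponential variable.

Then $q_j:=P(Z_j\le0)$ decreases from $1$ to $0$, and $y_j:=EZ_j$ increases from $-\infty$ to $+\infty$. The *value* of the ladder is a variable $X$ with $P(X=y_j)=q_j-q_{j+1}$. If $j$ is the first index with $y_j>0$, Grünbaum's inequality gives

$$P(X>0)=q_j\le P(Z_j<EZ_j)\le1-1/e. \tag{3.2}$$

The next lemma is modeled on the insertion lemma of [20].

LEMMA 3.1. *Let $X$ be the value of a ladder. Let $\beta>0$ and $0<\varepsilon\le\beta/(1+C\beta)$, and let $H$ be an independent Bernoulli variable with mean $\varepsilon e^{-2C\varepsilon}/\beta$. For every bounded nondecreasing $h$, there is a ladder whose value $X^*$ satisfies $Eh(X+\beta H-\varepsilon)\le Eh(X^*)$.*

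PROOF. Let $f_j$ and $g_j$ be the densities of $Z_j-\varepsilon$ and $Z_j-\varepsilon+\beta\mathbf e$. Let $F_j$ and $G_j$ be their integrals over $(-\infty,0]$. Then $F_j-G_j=\beta g_j(0)$.

The ratio $g_j(x)/f_j(x)=E[f_j(x-\beta\mathbf e)/f_j(x)]$ is nondecreasing in $x$ by log-concavity, and is at least $1/(1+C\beta)$. We also have $f_{j+1}(0)=Ef_j(-\xi_j)$ and $g_{j+1}(0)=Eg_j(-\xi_j)$. Consequently

$$\theta_j:=\frac{\varepsilon e^{-C\varepsilon}}{\beta}\,\frac{f_j(0)}{g_j(0)}$$

is nondecreasing in $j$ and lies in $(0,1]$.

Next, $F_j-F_{j+1}=\int_0^\infty P(\xi_j>y)f_j(-y)\,dy$, and the same formula holds for $G$ and $g$. We claim that

$$F_j-F_{j+1}\le\frac{f_{j+1}(0)}{g_{j+1}(0)}\,(G_j-G_{j+1}). \tag{3.3}$$

If $\xi_j$ is exponential, both sides equal $f_{j+1}(0)E\xi_j$. If $\xi_j=\delta$, the claim holds because $f_j/g_j$ attains its maximum over $[-\delta,0]$ at $-\delta$. The Lipschitz condition also gives

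$$F_j-q_j\ge\varepsilon e^{-C\varepsilon}f_j(0),\qquad F_j-F_{j+1}\ge e^{-C\varepsilon}(q_j-q_{j+1}). \tag{3.4}$$

Choose a random $J\in\mathbb Z\cup\{\pm\infty\}$ with $P(J<j)=\theta_j$. Given $J$, form a new ladder by listing first the laws $Z_j-\varepsilon$ for $j\le J$, labeled $(j,0)$, and then the laws $Z_j-\varepsilon+\beta\mathbf e$ for $j\ge J$, labeled $(j,1)$. Its value is $y_I-\varepsilon+\beta H^*$, where $(I,H^*)$ is the label selected. Averaging over $J$ and using (3.3) and (3.4), we obtain

$$P(I\ge j)=(1-\theta_j)F_j+\theta_jG_j=F_j-\varepsilon e^{-C\varepsilon}f_j(0)\ge q_j,$$

$$P(I=j,\,H^*=1)=\theta_{j+1}(G_j-G_{j+1})\ge(q_j-q_{j+1})\,EH.$$

Since $h$ is nondecreasing,

$$\begin{aligned}Eh(y_I-\varepsilon+\beta H^*)&=Eh(y_I-\varepsilon)+\sum_jP(I=j,H^*=1)\,[h(y_j-\varepsilon+\beta)-h(y_j-\varepsilon)]\\&\ge Eh(X+\beta H-\varepsilon).\end{aligned}$$

Some value of $J$ does at least as well as the average. □

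THEOREM 3.1. *Let $L$ be log-concave. Let $S$ be independent of $L$, integrable and infinitely divisible, with Lévy measure carried by $(0,\infty)$. Then*

$$P\big(L-S\ge E(L-S)\big)\ge1/e .$$

PROOF. Center both variables and move the Gaussian part of $S$ into $L$. By (3.1), we may assume that $S$ is a centered compound Poisson variable with finitely many jump sizes $\beta_i$ and intensities $\lambda_i$. By adding to $L$ an independent two-sided exponential variable of small scale $1/C$, we may also assume that its log-density is $C$-Lipschitz.

Take $\delta=1/N$. The ladder $Z_j=L+j\delta$ has value $X=\delta\lfloor-L/\delta\rfloor$. For each $i$, take $N$ independent copies of the variable $\beta H-\varepsilon$ of Lemma 3.1, with $\beta=\beta_i$ and $\varepsilon=\beta_i\lambda_i/N$. Their total $S_N$ converges in law to $S$.

Apply the lemma to these summands one at a time, with $h(x)$ equal to the probability that $x$ plus the remaining summands is positive. By (3.2), this gives $P(X+S_N>0)\le1-1/e$. Letting $N\to\infty$ yields $P(S-L>0)\le1-1/e$. □

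The *exponent* of an infinitely divisible variable $U$ is $\log Ee^{uU}$, $u\in i\mathbb R$. We say that $U$, or its exponent, has *mixing measure* $\rho$ if its Lévy measure on $(0,\infty)$ has density $\int s^{-1}e^{-x/s}\rho(ds)$. The centered positive jumps then contribute

$$\int\frac{s^2u^2}{1-su}\,\rho(ds) \tag{3.5}$$

to the exponent. For example, the mixing measure of $\bar s\,\Gamma_t$ is $t\,ds/s$ on $(0,\bar s]$.

DEFINITION 3.1. For $\alpha>0$, the class $\mathcal C_\alpha$ consists of the integrable infinitely divisible laws that have a mixing measure $\rho$ with the following property: for some $\bar s\in[0,\infty)$, $\rho$ is carried by $(0,\bar s]$, and $\rho(ds)\ge\alpha\,ds/s$ there. The Gaussian part and the negative jumps are arbitrary.

Let $\varphi_t$ be the density of $\Gamma_t$, taken to be zero on $(-\infty,0]$, and let $Q_t(w):=P(\Gamma_t\ge w)$.

LEMMA 3.2. *For $0<t\le1$ we have $\dot c(t)>0$, and there is $\mu>0$ such that*

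$$\partial_tQ_t(w)-\varphi_t(w)\le\dot c(t)+\mu\,(w-t)\varphi_t(w)\qquad\forall w\in\mathbb R. \tag{3.6}$$

PROOF. Let $\Psi$ be the digamma function. The classical bounds $\log t-1/t<\Psi(t)<\log t$ show that $\mu:=\Psi(t)+1/t-\log t$ lies in $(0,1/t)$. For $w>0$ define

$$\Delta(w):=[1+\mu(w-t)]\varphi_t(w)-\partial_tQ_t(w).$$

Then $\Delta(t)=-\dot c(t)$ and $\Delta(\infty)=0$. Moreover $\int_0^\infty\Delta(w)\,dw=1-\partial_tE\Gamma_t=0$. Differentiation gives $\dot\Delta=\varphi_t\Theta$, where

$$\Theta(w)=\log w-\mu w-\frac{(1-t)(1-\mu t)}{w}+2\mu t-1-\Psi(t).$$

The function $\Theta$ is concave and tends to $-\infty$ at infinity. It satisfies $\Theta(t)=0$ and $\dot\Theta(t)=(1-\mu t)/t^2>0$. So $\Delta$ decreases on $(0,t)$, then increases, and finally decreases to zero. In particular $\Delta\ge\min\{\Delta(t),0\}$.

Since $\Delta$ is not identically zero and has integral zero, $\Delta(t)<0$. This proves $\dot c(t)>0$, and (3.6) for $w>0$. For $w\le0$, (3.6) reads $0\le\dot c(t)$. □

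THEOREM 3.2. *If the law of $U$ belongs to $\mathcal C_\alpha$, then $P(U\ge EU)\ge c(\alpha\wedge1)$.*

PROOF. We may take $EU=0$. The case $\bar s=0$ follows from Theorem 3.1, because $c(\alpha\wedge1)\le1/e$. So let $\bar s>0$.

Suppose first that $\alpha\ge1$. Up to a constant, $U=\bar s\,\mathbf e+V-S$, with independent terms, where $S$ is as in Theorem 3.1 and $V$ consists of the positive jumps with mixing measure $\rho(ds)-ds/s$. Approximate this measure by a finitely supported one in $(0,\bar s)$, and then Poisson variables by binomial ones. By (3.1), we may thus assume that $V$ is a finite sum of independent variables, each a mixture of the constant $0$ and an exponential law with mean below $\bar s$.

The density of $\bar s\,\mathbf e+V$ is

$$\bar s^{-1}e^{-x/\bar s}\,E[e^{V/\bar s};\,V\le x].$$

Under the probability proportional to $e^{V/\bar s}\,dP$, the summands of $V$ remain independent mixtures of $0$ and an exponential law. Their distribution functions are concave on $[0,\infty)$, hence log-concave. Log-concavity of distribution functions is preserved by convolution; after reflection, this is the closure theorem for increasing hazard rates [2]. So $\bar s\,\mathbf e+V$ is log-concave, and Theorem 3.1 applies.

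Now suppose that $\alpha<1$. By (3.1) and (3.5), we may assume that $U$ has a nonzero Gaussian part and that $\rho(d\zeta)=(\alpha/\zeta+\varrho(\zeta))\,d\zeta$, with $\varrho\ge0$ continuous on $[0,\bar s]$.

For $(t,s)\in[\alpha,1]\times[0,\bar s]$, let $U_{t,s}$ be the centered variable with the same Gaussian part and negative jumps as $U$, and with mixing measure $(t/\zeta+\varrho(\zeta))\,d\zeta$ on $(0,s]$. Put $F(t,s):=P(U_{t,s}\ge0)$. We need to bound $F(\alpha,\bar s)$. The cases already treated give

$$F(t,s)\ge1/e\ge c(t)\qquad\text{if }t=1\text{ or }s=0. \tag{3.7}$$

Because of the Gaussian part, Fourier inversion shows that $F$ is continuous, and that for $s>0$ it may be differentiated under the inversion integral.

For $s>0$ write $U_{t,s}=s(\Gamma_t-t)+V_s$. Here $V_s$ is independent of $\Gamma_t$ and has a bounded smooth density that does not depend on $t$. With $w:=t-V_s/s$ we have $F=EQ_t(w)$, and therefore

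$$\partial_tF=E[\partial_tQ_t(w)-\varphi_t(w)].$$

By (3.5), the $s$-derivative of the exponent of $U_{t,s}$ is $(t/s+\varrho(s))\,s^2u^2/(1-su)$. This is $1+s\varrho(s)/t$ times the derivative obtained by varying only the coefficient of $\Gamma_t-t$. Hence

$$\partial_sF=\Big(1+\frac{s\varrho(s)}t\Big)\frac1s\,E[(w-t)\varphi_t(w)].$$

Taking expectations in (3.6), we arrive at the key implication

$$\partial_sF\le0\quad\Longrightarrow\quad\partial_tF\le\dot c(t). \tag{3.8}$$

Let $\varepsilon>0$, and let $(t_0,s_0)$ minimize $F(t,s)-c(t)-\varepsilon t$ on the rectangle. If $s_0>0$ and $t_0<1$, minimality gives $\partial_sF\le0$ and $\partial_tF\ge\dot c(t_0)+\varepsilon$ at that point, contrary to (3.8). So (3.7) applies at $(t_0,s_0)$, and the minimum is at least $-\varepsilon$. Letting $\varepsilon\to0$ gives $F(\alpha,\bar s)\ge c(\alpha)$. □

COROLLARY 3.1. *If $U$ is a real polynomial of degree at most two in jointly Gaussian variables, or an $L^2$-limit of such polynomials, then $P(U\ge EU)\ge c(1/2)$. Equality holds for the square of a standard normal variable.*

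PROOF. After diagonalization, a polynomial is the sum of a Gaussian variable and independent terms $\lambda_i(\xi_i+m_i)^2$, with $\xi_i$ standard normal. A term with $\lambda_i<0$ is infinitely divisible with only negative jumps. A term with $\lambda_i>0$ has mixing measure $ds/(2s)$ on $(0,2\lambda_i]$, plus an atom of mass $m_i^2/2$ at $2\lambda_i$. So the law belongs to $\mathcal C_{1/2}$. Limits are covered by (3.1). □

**4. Probability of goal-achieving: The $1/e$ rule.** Return to the market, and define

$$\tau^z:=\inf\{t\in[0,T]:x^z(t)\ge z\},\qquad U(t):=-\log Y(t),$$

with $\inf\varnothing=+\infty$. By (2.4),

$$x^z(t)\ge z\iff U(t)\ge-\log EY(T). \tag{4.1}$$

In particular, $\tau^z$ does not depend on $z$.

To study $U(T)$ we use the following form of the Wiener–Hopf factorization [10, 15]. Let $\xi$ be a Lévy process with exponent $\chi$, a nonzero Gaussian part and arbitrary negative jumps. Suppose that its mixing measure consists of atoms at $s_1>\dots>s_m$, where $m\ge0$. For $\theta>0$, the variable $\xi(\theta\mathbf e)$ has the law of $M-I$, where $M$ and $I$ are independent, nonnegative and infinitely divisible, and

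$$Ee^{uM}=\frac{\prod_{l=1}^m(1-s_lu)}{\prod_{l=1}^{m+1}(1-\zeta_lu)},\qquad\zeta_1>s_1>\zeta_2>\dots>s_m>\zeta_{m+1}>s_{m+1}:=0. \tag{4.2}$$

LEMMA 4.1. *In this setting, $-\log(1-\theta\chi)$ is an exponent with mixing measure $ds/s$ on $\bigcup_l(s_l,\zeta_l]$. Moreover, $\chi/(1-\theta\chi)$ is an exponent whose mixing measure is carried by $\{\zeta_1,\dots,\zeta_{m+1}\}$.*

PROOF. We have $Ee^{u\xi(\theta\mathbf e)}=1/(1-\theta\chi)$, so the first assertion follows from (4.2).

The second function equals $\theta^{-1}(Ee^{u(M-I)}-1)$. It is thus the compound Poisson exponent whose Lévy measure is $\theta^{-1}$ times the law of $M-I$. By interlacing, the partial fraction coefficients in (4.2) are positive. So $M$ is a mixture of exponential laws with means $\zeta_l$. Conditioning on $I$ shows that, on $(0,\infty)$, the density of $M-I$ is a positive combination of the same exponential densities. □

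THEOREM 4.1. *If $\alpha>0$, then $U(T)$ is a limit in law, with convergence of the means, of variables with laws in $\mathcal C_{\alpha\wedge1}$.*

PROOF. Put $\kappa_i:=a_i'\ell_i$. Itô's formula gives

$$dU=\sum_i\Big\{v_io_i\,dt+\sqrt{v_i}\,(\kappa_i\,dB_i+a_i'\sigma_i\,dW_i)-\int\log(1-a_i'y)\,\widetilde N_i(dt,dy)\Big\},$$

where the $o_i(t)$ are deterministic and piecewise continuous. By A3,

$$q_i(t,u):=o_iu+\tfrac12|\sigma_i'a_i|^2u^2+\int\big[(1-a_i'y)^{-u}-1+u\log(1-a_i'y)\big]\nu_i(dy)$$

is an exponent without positive jumps. Its mean and variance are bounded in $t$.

For $u\in i\mathbb R$, consider

$$-\dot\psi_i=\tfrac12(\eta_i\psi_i+\kappa_iu)^2+\sum_jD_{ji}\psi_j+q_i,\qquad-\dot\phi=k'\psi,\qquad\psi(T)=0,\quad\phi(T)=0. \tag{4.3}$$

If (4.3) has a solution with nonpositive real parts, then $\exp(uU+\phi+\psi'v)$ is a bounded local martingale. In that case

$$Ee^{uU(T)}=\exp\big(\phi(0)+\psi(0)'v(0)\big). \tag{4.4}$$

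We construct such a solution by a scheme whose iterates are all exponents. Take a step $h=T/N$ so small that every $1+hD_{ii}$ is positive, and start from $\psi=0$, $\phi=0$ at time $T$. To move one step backward, evaluate the coefficients at the new grid point and set

$$\tilde\psi_i:=\psi_i+h\sum_jD_{ji}\psi_j+hq_i+h^2u^2 .$$

If $\eta_i=0$, replace $\psi_i$ by $\tilde\psi_i+h\kappa_i^2u^2/2$, and add $hk_i\tilde\psi_i$ to $\phi$. If $\eta_i>0$, put $\theta_i:=h\eta_i^2/2$ and $\chi_i:=\tilde\psi_i+\kappa_iu/\eta_i$, and update

$$\psi_i\leftarrow\frac{\chi_i}{1-\theta_i\chi_i}-\frac{\kappa_iu}{\eta_i},\qquad\phi\leftarrow\phi-\frac{2k_i}{\eta_i^2}\log(1-\theta_i\chi_i)-\frac{hk_i\kappa_iu}{\eta_i}.$$

We claim that after each step there is $\bar s\ge0$ such that:

- each $\psi_i$ is an exponent with a finitely supported mixing measure in $(0,\bar s]$;
- $\phi$ is an exponent whose mixing measure is carried by $(0,\bar s]$ and dominates $(\alpha\wedge1)\,ds/s$ there.

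Initially this holds with $\bar s=0$. Suppose that it holds before a step. Each $\tilde\psi_i$ is a nonnegative combination of exponents, so it has the first property, and it has a nonzero Gaussian part. Thus Lemma 4.1 applies to each $\chi_i$.

Let $\bar s^*$ be the largest of $\bar s$ and the resulting numbers $\zeta_1$. All the new mixing measures are carried by $(0,\bar s^*]$. If $\bar s^*>\bar s$, then $\bar s^*=\zeta_1$ for some $i$, and the corresponding $s_1$ is at most $\bar s$. The mixing measure of $\phi$ then gains at least $(2k_i/\eta_i^2)\,ds/s\ge\alpha\,ds/s$ on $(\bar s,\bar s^*]$. This proves the claim. After $N$ steps, $\phi+\psi'v(0)$ is therefore the exponent of a variable $U_N$ with law in $\mathcal C_{\alpha\wedge1}$.

It remains to pass to the limit. Let $\tilde m_i$ and $\tilde w_i$ be the mean and variance associated with $\tilde\psi_i$. The new $\psi_i$ has mean $\tilde m_i$ and variance $\tilde w_i+h(\eta_i\tilde m_i+\kappa_i)^2$. By the discrete Gronwall inequality, applied first to the means and then to the variances, these quantities are bounded uniformly in $N$. The mean and variance of $\phi$ change by $O(h)$ at each step, so they are bounded too.

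An exponent with mean $m$ and variance $w$ has modulus at most $|m||u|+w|u|^2/2$. For fixed $u$ the iterates are therefore bounded, and each step agrees with the Euler step for (4.3) up to $O(h^2)$. By the Arzelà–Ascoli theorem and local uniqueness for (4.3), they converge to a solution of (4.3), whose real parts are nonpositive. By (4.4), $U_N\to U(T)$ in law. The second moments are bounded, so the means converge as well. □

THEOREM 4.2. *In every market satisfying A1–A3 with $\alpha>0$, and for every $z>x_0$,*

$$P(\tau^z\le T)\ \ge\ P\big(x^z(T)\ge z\big)\ \ge\ c(\alpha\wedge1). \tag{4.5}$$

*In particular, Feller's condition $2k_i\ge\eta_i^2$, $1\le i\le n$, implies $P(\tau^z\le T)\ge1/e$.*

PROOF. Jensen's inequality gives $EU(T)\ge-\log EY(T)$. By (4.1), the event $\{U(T)\ge EU(T)\}$ is contained in $\{x^z(T)\ge z\}$. Now apply Theorem 4.1, Theorem 3.2 and (3.1). □

The bound (4.5) is already achieved on the terminal date. We next show that crediting the investor for early success cannot improve it.

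THEOREM 4.3. *For every $\alpha_0>0$, the infimum of $P(\tau^z\le T)$ over all markets satisfying A1–A3 with $\alpha\ge\alpha_0$ equals $c(\alpha_0\wedge1)$. If A3 is dropped, the infimum is zero.*

PROOF. We use one factor and one unconstrained stock, with $T=1$ and $D=\ell=\sigma=0$. Then $a=b/\Sigma$, so $a$ can be prescribed by choosing $b$. For finite $\nu$,

$$U(t)=\int_0^tv\Big(ab-a\int y\,\nu(dy)\Big)ds-\sum_{s\le t}\log(1-a\Delta R(s)),\qquad\Lambda(0)=Ee^{-\int_0^1abv\,ds}.$$

First take $v\equiv1$, so that $\alpha=+\infty$. For $0<\lambda<1$ and $0<\beta_1<\beta_2$, let

$$a=2\beta_2,\qquad\nu=\lambda\,\delta_{-\beta_1/a}+\beta_2^{-2}\,\delta_{-\beta_2/a}.$$

Put $A:=ab=1+\lambda\beta_1^2$ and $d:=\lambda\beta_1+1/\beta_2$. The process $U$ rises at speed $A+d$ and falls by at least $\log(1+\beta_1)$ at each jump. The goal is the level $A$.

If $\beta_1$ is small and $\beta_2$ is then taken large, we have $d<\log(1+\beta_1)$, and $U$ stays below $A$ after any jump. Success thus requires that no jump occur before time $A/(A+d)$. Hence

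$$P(\tau^z\le1)\le e^{-\lambda A/(A+d)}.$$

Letting $d\to0$ and then $\lambda\to1$ gives $1/e$. This settles the case $\alpha_0\ge1$.

For $\alpha_0<1$, take $k=\alpha_0$, $\eta=\sqrt2$ and $v(0)=0$. Then $\alpha=\alpha_0$, and $v(1)$ has the law of $\Gamma_{\alpha_0}$. Let $\nu=\varepsilon^2\delta_{-1/2}$. Let $a=2/\varepsilon$ on $(1-\varepsilon,1]$, where consequently $ab=1$, and let $a=0$ earlier. With $\bar v:=\varepsilon^{-1}\int_{1-\varepsilon}^1v\,ds$, we have $\sup_tU(t)\le(1+\varepsilon)\varepsilon\bar v$. Therefore

$$P(\tau^z\le1)\le P\big((1+\varepsilon)\bar v\ge-\varepsilon^{-1}\log Ee^{-\varepsilon\bar v}\big).$$

As $\varepsilon\to0$, $\bar v\to v(1)$ in $L^2$ and the threshold tends to $\alpha_0$. So the right side tends to $c(\alpha_0)$.

Finally, take $v\equiv1$, $\nu=\lambda\delta_1$ and $a=1/2$. Assumption A3 fails, but $Y>0$, so Theorem 2.1 remains valid. Before the first jump, $U(t)=-\lambda t/4\le0$. Hence $P(\tau^z\le1)\le1-e^{-\lambda}$, which tends to zero with $\lambda$. □

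The other widely used family of stochastic models has Gaussian factors. It includes the Stein–Stein model and its multivariate and rough versions. Under the conditions of [1], Section 5, the efficient wealth in these models has the form assumed in the next theorem.

THEOREM 4.4. *Let $W$ be a multidimensional Brownian motion. Let $a$ and $\theta$ be adapted processes whose components are, at each time, a constant plus a Wiener integral of $W$, with $E\int_0^T(|a|^2+|\theta|^2)dt<\infty$. Suppose that*

$$dx=(\gamma-x)\,a'(\theta\,dt+dW),\qquad x(0)<\gamma,$$

*and that $x(T)$ is integrable with mean $z$. Then $P(x(T)\ge z)\ge c(1/2)\approx0.3173$.*

PROOF. We have $\gamma-x(T)=(\gamma-x(0))e^{-U}$, where

$$U=\int_0^Ta'dW+\int_0^T\big(a'\theta+\tfrac12|a|^2\big)dt .$$

This variable lies in the sum of the Wiener chaoses of orders zero, one and two. Apply Corollary 3.1, and then Jensen's inequality as in the proof of Theorem 4.2. □

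**5. Discussions.** The results separate two aspects of the 80% rule. The number itself is fragile: by Theorem 4.3, crashes alone can reduce it to $1/e$, even with constant coefficients. The existence of a universal number is much more robust. It survives incompleteness, leverage effects, cone constraints, any number of interacting factors and any distribution of crash sizes. Of all these data, only the Feller ratio enters the guarantee, and only when it is below one.

The constant $1/e$ arises in two different ways. In the first example of Theorem 4.3, it is the probability that a Poisson variable of mean one vanishes, so the investor succeeds by avoiding a crash. In the second example, at $\alpha_0=1$, it is the probability that an exponential variable exceeds its mean, so the investor succeeds by meeting a better than average opportunity. Theorem 4.2 shows that combining these two risks never gives a worse constant than the worse of the two alone.

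The extremal markets are highly leveraged and are not meant to be realistic. The probability in a particular calibrated model may be far above the universal bound.

Some questions remain. The constant in Corollary 3.1 is optimal, but we do not know the best constant for reaching the target on or before $T$ in Gaussian factor markets. The same question is open for (2.2) without jumps, since our extremal examples use rare crashes to suppress early success. Finally, the factors in (2.1) are continuous and Markovian. It would be interesting to know what replaces the Feller ratio when volatility can jump, or when it follows a rough square-root equation.
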